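# Discrete snakes with arbitrary displacements: a necessary and sufficient condition for convergence to the Brownian snake

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a size-conditioned critical branching random walk whose offspring law is attracted to a stable law of index $\alpha\in(1,2]$. The displacements of siblings may depend arbitrarily on each other and on their number. We prove that the rescaled discrete snake converges uniformly to the Brownian snake on the stable tree if and only if the walk along the spine has a Gaussian limit and no single displacement is macroscopic. This extends Marzouk's theorem from i.i.d. displacements to all reproduction laws. It also answers a question of Addario-Berry, Donderwinkel, Goldschmidt and Mitchell. The main tool is a maximal inequality with absolute constants, valid for every critical branching random walk. We also obtain a criterion for forests converging to general Lévy forests.

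## 1. Introduction

### 1.1 The model

A *family* is a finite, possibly empty, sequence of real numbers. Let $(Y_1,\dots,Y_\xi)$ be a random family with $\mathbb E\xi=1$ and $\mathbb P(\xi=1)<1$. In the associated branching random walk the root has position $0$. Each vertex $v$, at position $S_v$, receives an independent copy of the family, and its $i$-th child has position $S_v+Y_i$. The tree is a.s. finite. With $\max\emptyset=0$, put
$$\Delta=\max_{i\le \xi}|Y_i|,\qquad M=\max_v|S_v|,\qquad \psi(z)=\mathbb E(1-z)^\xi-1+z\quad(0\le z\le1).$$
The function $\psi$ is convex, $\psi(0)=0$, and $0<\psi(z)\le z$ for $z>0$.

The *spine step* $Y^*$ is defined by $\mathbb Ef(Y^*)=\mathbb E\sum_{i\le\xi}f(Y_i)$. The *spine walk* $Z$ is the random walk started at $0$ with steps distributed as $Y^*$.

Our main theorem assumes only the following.

**(S)** The law of the family is fixed, the support of $\xi$ has gcd $1$, and for i.i.d. copies of $\xi$ we have $(\xi_1+\dots+\xi_n-n)/B_n\Rightarrow X_1$, where $\mathbb Ee^{-\lambda X_1}=e^{\lambda^\alpha}$ and $\alpha\in(1,2]$.

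Set $h_n=n/B_n$. Let $T_n$ be the branching random walk conditioned to have $n$ vertices, listed in depth-first order as $v_0,\dots,v_{n-1}$. Let $H_n(i)$ and $R_n(i)$ be the height and the position of $v_i$. Put $H_n(n)=R_n(n)=0$ and interpolate linearly.

By Duquesne [D], $H_n(n\,\cdot)/h_n$ converges to the normalised stable height excursion $\mathcal H$. Given $\mathcal H$, let $\mathcal S$ be the centred Gaussian process with covariance $\min_{[s,t]}\mathcal H$, the head of the Brownian snake. We ask when
$$\left(\frac{H_n(nt)}{h_n},\frac{R_n(nt)}{s_n}\right)_{t\in[0,1]}\Rightarrow(\mathcal H_t,\;m\mathcal H_t+\beta\mathcal S_t)_{t\in[0,1]}\quad\text{in }C([0,1],\mathbb R^2).\tag{1}$$

### 1.2 Previous results

- **I.i.d. displacements.** Suppose they are centred with variance $\beta^2\in(0,\infty)$. Marzouk [Mz] proved under (S) that (1) holds with $m=0$ and $s_n=\sqrt{h_n}$ if and only if $\mathbb P(|Y|\ge\sqrt{h_n})=o(1/n)$. He also treated the non-centred case, with $s_n=h_n$. Janson and Marckert [JM] had proved this when $\xi$ has an exponential moment.

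- **Globally centred displacements** ($\mathbb EY^*=0$). Marckert [Mc] treated bounded $\xi$. Addario-Berry, Donderwinkel, Goldschmidt and Mitchell [ADGM] proved (1) when $\mathbb E(Y^*)^2<\infty$, $\mathbb P(\Delta>y)=o(y^{-4})$ and $\mathbb E\xi^3<\infty$. They showed that the tail condition is necessary, and left open whether the third moment is.

- **Lévy trees.** Duquesne and Rebei [DR] allow offspring laws that vary with $n$, dependent siblings, and inhomogeneous displacements in $\mathbb R^d$. They require each displacement to be centred given the tree. Their moment assumptions match the optimal ones above only up to a logarithmic factor.

### 1.3 New results

Consider the two conditions

**(G)** $Z(\lfloor h_n\rfloor)/s_n\Rightarrow\mathcal N(m,\beta^2)$;

**(J)** $n\,\mathbb P(\Delta>\varepsilon s_n)\to0$ for every $\varepsilon>0$.

**Theorem 1.** *Assume (S). Let $s_n>0$, $m\in\mathbb R$ and $\beta\ge0$, with $(m,\beta)\ne(0,0)$. Then (1) holds if and only if (G) and (J) hold. In that case the contour versions of the two processes, run at speed $2n$, converge jointly with them to the same limits.*

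Condition (G) alone gives convergence of the finite-dimensional marginals at deterministic times (Proposition 10).

**Corollary 2.** *Assume (S), $\mathbb EY^*=0$ and $\mathbb E(Y^*)^2=\beta^2\in(0,\infty)$. Then (1) holds with $m=0$ and $s_n=\sqrt{h_n}$ if and only if*
$$\mathbb P\big(\Delta>\sqrt{n/B_n}\big)=o(1/n).$$
*When $\xi$ has finite variance, this condition reads $\mathbb P(\Delta>y)=o(y^{-4})$.*

Indeed, (G) is then the central limit theorem, and by regular variation of $h_n$ it suffices to check (J) at $\varepsilon=1$. So the third moment in [ADGM] is unnecessary, and their theorem extends to every stable domain of attraction with $\alpha\in(1,2]$. For i.i.d. displacements $\mathbb P(\Delta>y)=(1+o(1))\mathbb P(|Y|>y)$, and we recover Marzouk's criterion.

Theorem 1 also covers infinite spine variance. For example, let $\mathbb P(\xi=k)\sim ck^{-1-\alpha}$ with $\alpha<2$, and let $Y_1=\dots=Y_\xi=\pm\xi^{(\alpha-1)/2}$ with a fair sign. Then $\mathbb E[(Y^*)^2;|Y^*|\le x]\sim\frac{2c}{\alpha-1}\log x$, so (G) holds with $(m,\beta)=(0,1)$ and $s_n^2=(c/\alpha)h_n\log n$. Condition (J) holds because $B_n^{\alpha-1}=o(s_n^2)$.

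The key estimate needs no assumption beyond those of Section 1.1 on $\mathbb E\xi$ and $\mathbb P(\xi=1)$. Write $[y]_r=(-r)\vee(y\wedge r)$ and define
$$\kappa(r)=\frac{\mathbb E\big([Y^*]_r^2\big)}{r^2}+\frac{2\,|\mathbb E[Y^*]_r|}{r},\qquad \rho(z)=\inf\{r>0:\ \mathbb P(\Delta>r)+z\kappa(r)<\psi(z)\}.$$
For $z\in(0,1]$, $\rho(z)$ is finite because $\kappa(r)\to0$ as $r\to\infty$. It is nonincreasing in $z$ because $\psi(z)/z$ is nondecreasing.

**Theorem 3.** *For every such critical branching random walk and every integer $k\ge1$,*
$$\mathbb P\Big(M>4\sum_{j=1}^k\rho(2^{-j})\Big)\le2^{1-k}.$$

Finally, let the law of the family depend on $n$; we suppress this in the notation. Take an infinite forest of independent branching random walks, all rooted at position $0$. Let $W$, $H$ and $R$ be its Łukasiewicz path, height process and position process, in depth-first order. We use the standard hypothesis of [DLG, Chapter 2]:

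**(L)** $B_n\to\infty$, $h_n=n/B_n\to\infty$, and $(W(\lfloor n\,\cdot\rfloor)/B_n,\,H(n\,\cdot)/h_n)\Rightarrow(X,\mathcal H)$ in $D(\mathbb R_+)\times C(\mathbb R_+)$. Here $X$ is a centred spectrally positive Lévy process whose Laplace exponent satisfies $\int^\infty d\lambda/\Psi(\lambda)<\infty$, and $\mathcal H$ is its height process.

In (L), $n$ may be restricted to any infinite set of integers. Define $\mathcal S$ from $\mathcal H$ as before.

**Theorem 4.** *Assume (L), and let $s_n>0$, $m\in\mathbb R$, $\beta\ge0$. The pair $(H(n\,\cdot)/h_n,R(n\,\cdot)/s_n)$ converges in $C(\mathbb R_+,\mathbb R^2)$ to a continuous version of $(\mathcal H,m\mathcal H+\beta\mathcal S)$ if and only if (G), (J) and the following condition hold:*

**(M)** $\limsup_n B_n\,\mathbb P(M>\varepsilon s_n)<\infty$ *for every* $\varepsilon>0$.

*Moreover, (M) holds whenever*
$$\lim_{\Lambda\to\infty}\limsup_{n\to\infty}\frac1{s_n}\sum_{j\ge1:\ 2^j\le B_n/\Lambda}\rho(2^{-j})=0.\tag{2}$$

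With $\Psi_n(\lambda)=n\psi(\lambda/B_n)$, the *discrete Sheu condition* of [DR] is
$$\lim_{\Lambda\to\infty}\limsup_{n\to\infty}\int_\Lambda^{B_n}\Big(\int_0^x\Psi_n\Big)^{-1/2}dx=0.\tag{3}$$
They show that it is necessary already for i.i.d. symmetric $\pm1$ steps. Thus (M) cannot be omitted from Theorem 4.

**Corollary 5.** *Assume (L), (3), $\mathbb EY^*=0$ and $\mathbb E(Y^*)^2\to\beta^2\in(0,\infty)$. Take $m=0$ and $s_n=\sqrt{h_n}$. The convergence in Theorem 4 holds in each of the following cases:*

*(a) $\sup_n\mathbb Ee^{a|Y^*|}<\infty$ for some $a>0$;*

*(b) (G) and (J) hold, and there are $C_0,p>0$ such that $n\mathbb P(\Delta>\varepsilon s_n)\le C_0\varepsilon^{-p}$ for all $n$ and all $\varepsilon\in(0,1]$.*

This requires no local centring and involves no logarithmic factor. We do not treat the inhomogeneous laws of [DR].

**Sources of the method.** The nonlinear equation for the tail of the maximum is classical. It was used to obtain tail asymptotics by Lalley and Shao [LS], and by Lehéricy [Le] for general reproduction schemes. Our barrier argument is a discrete analogue of the Keller–Osserman estimate. The description of ancestors by ladder times comes from Le Gall and Le Jan [LGLJ], and was applied to spatial labels by Le Gall and Miermont [LGM]. The absolute continuity arguments are of the kind used in [Ko, Mz].

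## 2. The maximal inequality

Let $u(x)=\mathbb P(\max_vS_v>x)$. This function is nonincreasing and right-continuous, and equals $1$ for $x<0$.

**Lemma 6.** *Let $x\ge0$, $r>0$ and $0<z\le1/2$. Put*
$$\mathcal E=\mathbb E\Big[1\wedge\sum_{i\le\xi}u(x-Y_i)\mathbf 1_{\{Y_i>r\}}\Big].$$
*If $u(x)\le2z$ and $\mathcal E+z\kappa(r)<\psi(z)$, then $u(x+4r)\le z$.*

*Proof.* For $y\ge x$, the branching property gives
$$u(y)=\mathbb E\Big[1-\prod_{i\le\xi}\big(1-u(y-Y_i)\big)\Big].$$
Put $a_i=u(y-[Y_i]_r)$. By monotonicity,
$$u(y-Y_i)\le a_i+u(x-Y_i)\mathbf 1_{\{Y_i>r\}},\qquad a_i\ge u(y+r).$$
On the unit cube, $1-\prod(1-a_i)$ takes values in $[0,1]$ and is nondecreasing and $1$-Lipschitz in each variable. Hence $u(y)\le\mathcal E+\mathbb E[1-\prod(1-a_i)]$.

The function $\prod(1-a_i)-1+\sum a_i$ is also nondecreasing in each variable. When all the $a_i$ equal a constant $a$, its expectation is $\psi(a)$. Therefore
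$$\psi(u(y+r))\le\mathcal E+\mathbb E\,u(y-[Y^*]_r)-u(y).\tag{4}$$

Suppose that $u(x+4r)>z$, so that $z<u\le2z$ on $I=[x,x+4r]$. Put $c=x+2r$ and
$$f(y)=u(y)-z(y-c)^2/r^2,\qquad y\in I.$$
Then $f(c)>z$, whereas $f(y)\le z$ if $|y-c|\ge r$. So for each $\eta>0$ there is $y$ with $|y-c|<r$ and $f(y)\ge\sup_If-\eta$. Since $[y-r,y+r]\subset I$,
$$\mathbb E\,u(y-[Y^*]_r)-u(y)\le\eta+\frac z{r^2}\,\mathbb E\big[(y-c-[Y^*]_r)^2-(y-c)^2\big]\le\eta+z\kappa(r).$$
As $u(y+r)>z$, (4) gives $\psi(z)\le\mathcal E+z\kappa(r)+\eta$. This is a contradiction for small $\eta$. ∎

*Proof of Theorem 3.* We always have $\mathcal E\le\mathbb P(\Delta>r)$. Choose $r_j$ in the set defining $\rho(2^{-j})$. Starting from $u(0)\le1$, Lemma 6 gives $u(4r_1+\dots+4r_k)\le2^{-k}$ by induction. Let each $r_j$ approach the infimum and use right-continuity. Then apply the same bound to $-S$. ∎

It follows that **(2) implies (M)**. Given $\varepsilon$, choose $\Lambda$ so that the sum in (2) is at most $\varepsilon s_n/4$ for large $n$. Theorem 3 then gives $\mathbb P(M>\varepsilon s_n)\le4\Lambda/B_n$.

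We also need a bound over a limited number of generations. Write $|v|$ for the height of $v$.

**Lemma 7.** *For $r>0$ and $k\ge1$,*
$$\mathbb P\Big(\max_{|v|\le k}|S_v|>3r\Big)\le k\,\mathbb P(\Delta>r)+\mathbb P\Big(\max_{l\le k}|Z(l)|>r\Big)\,\mathbb P(M>r).$$

*Proof.* Each generation has mean size $1$. So the first term bounds the probability that a vertex in generations $0,\dots,k-1$ has a family with $\Delta>r$.

Suppose there is no such vertex, and $|S_v|>3r$ with $|v|\le k$. The first ancestor $w$ of $v$ outside $[-r,r]$ has $|S_w|\le2r$. Thus $w$ has a descendant at spatial distance more than $r$ from it.

By iterating the definition of $Y^*$, the expected number of vertices of height at most $k$ that are the first on their ancestral line to leave $[-r,r]$ is $\mathbb P(\max_{l\le k}|Z(l)|>r)$. The branching property and a union bound finish the proof. ∎

## 3. Coding and standard facts

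List the families of a forest in depth-first order, and let $\xi_0,\xi_1,\dots$ be their sizes. In the unconditioned forest the families are i.i.d. The Łukasiewicz path is $W(j)=\sum_{i<j}(\xi_i-1)$.

For $i<j$, the vertex $v_i$ is an ancestor of $v_j$ if and only if $W(i)\le\min_{[i+1,j]}W$. In that case the child of $v_i$ leading to $v_j$ has rank
$$W(i+1)-\min_{[i+1,j]}W+1.\tag{5}$$
So whether $v_i$ is an ancestor of $v_j$, and if so the sequence of displacements between them, depend only on the *block* $[i,j)$ of families numbered $i,\dots,j-1$. We call this *locality*. Also, $\min_{[i,j]}H$ is the number of strict ancestors of $v_j$ with index less than $i$.

We use the following known results.

**(F1)** [DLG, Chapters 1–2]. (S) implies (L) with $\Psi(\lambda)=\lambda^\alpha$. Under (L), $n\psi(\lambda/B_n)\to\Psi(\lambda)$, the process $\mathcal H$ is a measurable function of $X$, and $\mathcal H_t>0$ a.s. for each $t>0$.

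**(F2)** [D, Ko]. Under (S), the rescaled Łukasiewicz path and height process of $T_n$ converge jointly to $(X^{\rm exc},\mathcal H)$. Here $X^{\rm exc}$ is the normalised stable excursion, and $\mathcal H$ is a measurable function of it. Both are positive on $(0,1)$, and $\mathcal H$ is continuous and vanishes at $0$ and $1$.

**(F3)** [Ka]. Condition (G) implies $Z(\lfloor h_n\,\cdot\rfloor)/s_n\Rightarrow\Gamma$, a Brownian motion with drift $m$ and variance $\beta^2$. It also implies $h_n\kappa(s_n)\to\beta^2+2|m|$.

**(F4)** The local limit theorem, Kemperman's formula and the cycle lemma; see [Ko] and [P, Section 6.1]. Under (S), the density $p_t$ of $X_t$ is bounded, continuous and positive, and for the unconditioned walk
$$\sup_{x\in\mathbb Z}|B_k\mathbb P(W(k)=x)-p_1(x/B_k)|\to0.$$
The probability that this walk, started at $x\ge0$, first hits $-1$ at time $k$ is
$$\pi(k,x)=\frac{x+1}k\,\mathbb P(W(k)=-x-1).$$
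If $U$ is uniform on $\{0,\dots,n-1\}$ and independent of $T_n$, then the families of $T_n$, read cyclically from index $U$, are i.i.d. families conditioned on $W(n)=-1$.

Split this cyclic list into its first $\lfloor n/2\rfloor$ and its last $\lceil n/2\rceil$ families. We call these the two *halves*. A half of length $k$ has density $g(W(k))$ with respect to the i.i.d. law, where $g(x)=\mathbb P(W(n-k)=-1-x)/\mathbb P(W(n)=-1)$. Hence for each $K$, all large $n$ and all events $A$,
$$\mathbb P_{\rm half}(A)\le C\,\mathbb P_{\rm iid}(A),\qquad \mathbb P_{\rm iid}(A)\le C_K\,\mathbb P_{\rm half}(A)+\mathbb P(|W(k)|>KB_n).\tag{6}$$

We can now show that (M) is automatic in the setting of Theorem 1.

**Lemma 8.** *Assume (S), (G) and (J), with $(m,\beta)\ne(0,0)$. Then (2) holds, and hence so does (M).*

*Proof.* We use the basic properties of regular variation [BGT]. The sequence $B_n$ is regularly varying with index $1/\alpha$. Fix $c>0$ and put $t=c^{1-1/\alpha}$. As $x\to\infty$, (F3) and (G) give
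$$\frac{Z(\lfloor h_{\lfloor cx\rfloor}\rfloor)}{s_{\lfloor x\rfloor}}\Rightarrow\mathcal N(mt,\beta^2t),\qquad \frac{Z(\lfloor h_{\lfloor cx\rfloor}\rfloor)}{s_{\lfloor cx\rfloor}}\Rightarrow\mathcal N(m,\beta^2).$$
So $s_{\lfloor cx\rfloor}/s_{\lfloor x\rfloor}$ tends to $\sqrt t$ if $\beta>0$, and to $t$ if $\beta=0$. In either case $s_n$ is regularly varying with some index $\gamma>0$.

Fix $\lambda$ with $\lambda^{\alpha-1}>\beta^2+2|m|$. By (J), (F3) and (F1),
$$k\Big(\mathbb P(\Delta>s_k)+\frac\lambda{B_k}\kappa(s_k)\Big)\to\lambda(\beta^2+2|m|)<\lambda^\alpha=\lim_k k\psi(\lambda/B_k).$$
Thus $\rho(\lambda/B_k)\le s_k$ for large $k$.

Put $k(x)=\min\{k:B_k\ge\lambda x\}$ and $f(x)=s_{k(x)}$. Since $\rho$ is nonincreasing, $\rho(1/x)\le f(x)$ for large $x$. The function $f$ is regularly varying with index $\alpha\gamma>0$. Potter's bounds therefore give $\sum_{2^j\le x}\rho(2^{-j})\le Cf(x)$ for large $x$. Finally, $f(B_n/\Lambda)/s_n\to(\lambda/\Lambda)^{\alpha\gamma}$, which proves (2). ∎

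## 4. Finite-dimensional marginals

### 4.1 Ladder walks

Given a block $[a,b)$, read its families backwards from index $b-1$, and continue the list with fresh independent i.i.d. families. Call the resulting sequence $\mathbf Y^1,\mathbf Y^2,\dots$, with sizes $\xi^1,\xi^2,\dots$.

Let $V(k)=\sum_{j\le k}(\xi^j-1)$, and let $0=\tau_0<\tau_1<\cdots$ be its weak ascending ladder times. They are finite by recurrence. Let $\eta_l$ be the entry of $\mathbf Y^{\tau_l}$ of rank $V(\tau_{l-1})-V(\tau_l-1)+1$. The *ladder walk* of the block is $l\mapsto\eta_1+\dots+\eta_l$.

By (5), its first steps are the displacements on the ancestral line of $v_b$, listed from $v_b$ towards the root, for as long as the parent has index at least $a$.

**Lemma 9.** *For an i.i.d. block, the ladder walk has the law of $Z$. Under (L) and (G),*
$$\Big(\frac{V(\lfloor n\,\cdot\rfloor)}{B_n},\ \frac1{s_n}\sum_{l\le h_n\cdot}\eta_l\Big)\Rightarrow(X,\Gamma),$$
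*with $X$ and $\Gamma$ independent.*

*Proof.* The $\eta_l$ are i.i.d. by the strong Markov property. By time reversal, for $x\ge0$, the probability $\mathbb P(\tau_1>k,V(k)=-x)$ equals the probability that $V$ first hits $-x$ at time $k$. These probabilities sum to $1$ over $k\ge0$. Therefore
$$\mathbb Ef(\eta_1)=\sum_{x\ge0}\mathbb E[f(Y_{x+1});\,\xi\ge x+1]=\mathbb Ef(Y^*).$$

Both marginals converge, so it remains to prove asymptotic independence. Fix real step functions $\theta,\zeta$ vanishing outside some $[0,L]$. Put
$$\varphi_n(a)=\mathbb Ee^{\mathrm ia(\xi-1)/B_n},\qquad \chi_n(a)=\mathbb Ee^{\mathrm iaY^*/s_n}.$$
For fixed $a$, convergence of the marginals gives $\varphi_n(a)=1+O(1/n)$ and $\chi_n(a)=1+O(1/h_n)$. Define
$$N_l=\prod_{j\le\tau_l}\frac{e^{\mathrm i\theta(j/n)(\xi^j-1)/B_n}}{\varphi_n(\theta(j/n))},\qquad N'_l=\prod_{j\le l}\frac{e^{\mathrm i\zeta(j/h_n)\eta_j/s_n}}{\chi_n(\zeta(j/h_n))}.$$
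Both are martingales for the filtration generated by the families up to time $\tau_l$. They are bounded uniformly in $l$ and large $n$, and are constant for $l\ge L(n\vee h_n)$. Writing $dN_l=N_l-N_{l-1}$, we have
$$\mathbb E[N_\infty N'_\infty]-1=\mathbb E\sum_ldN_l\,dN'_l.\tag{7}$$

If $\tau_l\le Ln$ and $\theta(\cdot/n)$ is constant on $(\tau_{l-1},\tau_l]$, then
$$|dN_l|\le C\Big(\frac{V(\tau_l)-V(\tau_{l-1})}{B_n}+\frac{\tau_l-\tau_{l-1}}n\Big).$$
Here we used that ladder height increments are nonnegative. Only a bounded number of other indices have $dN_l\ne0$. By telescoping,
$$\sum_l|dN_l|\le C\Big(1+\max_{k\le Ln}V(k)/B_n\Big),$$
and the right side is tight. On the other hand, since $\Gamma$ is continuous,
$$\max_l|dN'_l|\le C\Big(h_n^{-1}+\max_{l\le Lh_n}|\eta_l|/s_n\Big)\to0\quad\text{in probability}.$$

So the sum in (7) tends to $0$ in probability. Its modulus is at most $\sum|dN_l|^2+\sum|dN'_l|^2$, which is bounded in $L^2$ by Burkholder's inequality. Hence $\mathbb E[N_\infty N'_\infty]\to1$. This says that the joint finite-dimensional characteristic functions factorise in the limit. ∎

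### 4.2 Convergence of the marginals

**Proposition 10.** *Assume (G), possibly only along a subsequence.*

*(i) Under (L), the finite-dimensional marginals of $(H(nt)/h_n,R(\lfloor nt\rfloor)/s_n)_{t\ge0}$ converge along that subsequence to those of $(\mathcal H,m\mathcal H+\beta\mathcal S)$.*

*(ii) Under (S), the same holds for $T_n$ on $[0,1]$.*

*Proof.* In case (ii) we also write $W,H,R$ for the processes of $T_n$. Fix $0\le t_0<t_1<\dots<t_q$. In case (i) take $t_0=0$. In case (ii) take $t_0>0$ and $t_q<1$; the times $0$ and $1$ are trivial. Put $i_j=\lfloor nt_j\rfloor$, and let $Z^j$ be the ladder walk of the block $[i_{j-1},i_j)$.

*Step 1: jointly with the rescaled $H$, the rescaled walks $Z^1,\dots,Z^q$ converge to independent copies $\Gamma^1,\dots,\Gamma^q$ of $\Gamma$, independent of $\mathcal H$.*

In case (i), the blocks are independent. Lemma 9 shows that the $\Gamma^j$ are jointly independent of $X$, and hence of $\mathcal H$.

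In case (ii), fix $0<a<t_0$ and $t_q<b<1$. Let $\mathbb Q_n$ be the law under which the first $\lfloor an\rfloor$ families are distributed as in $T_n$, and the later ones are i.i.d. and independent of them. On the first $\lfloor bn\rfloor$ families, the law of $T_n$ has density
$$D_n=\mathbf 1_{\{W\ge0\text{ on }[\lfloor an\rfloor,\lfloor bn\rfloor]\}}\frac{\pi(n-\lfloor bn\rfloor,W(\lfloor bn\rfloor))}{\pi(n-\lfloor an\rfloor,W(\lfloor an\rfloor))}$$
with respect to $\mathbb Q_n$. By (F4),
$$n\,\pi(k_n,x_n)\to\frac xt\,p_t(-x)\qquad\text{if }k_n/n\to t>0\text{ and }x_n/B_n\to x\ge0.\tag{8}$$

Under $\mathbb Q_n$, the rescaled $W$ on $[a,b]$ converges to a stable process started from $X_a^{\rm exc}>0$. By Lemma 9 this limit is independent of the $\Gamma^j$. Its infimum has no atom at $0$. So by (8), $D_n$ converges jointly with these processes to a function of the limit path alone.

The $D_n$ are uniformly integrable. Indeed, $\mathbb E_{\mathbb Q_n}[D_n;D_n>K]$ is the probability that $D_n>K$ under the law of $T_n$. Under that law, $D_n$ is tight by (F2) and (8).

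Changing measure, we find that in any joint subsequential limit for $T_n$, the $\Gamma^j$ are i.i.d. copies of $\Gamma$, independent of $X^{\rm exc}$ on $[a,b]$. Letting $a\downarrow0$ and $b\uparrow1$ proves the claim.

*Step 2: decomposition of the positions.*

For $0\le j\le k\le q$, let $b_{jk}=\min_{[i_j,i_k]}H$. Let $w_k$ be the ancestor of $v_{i_k}$ at height $b_{0k}$.

The strict ancestors of $v_{i_k}$ with index in $[i_{j-1},i_j)$ have heights $b_{j-1,k},\dots,b_{jk}-1$. They are also ancestors of $v_{i_j}$. For all but possibly the highest of them, the child leading to $v_{i_k}$ is the child leading to $v_{i_j}$. Hence
$$\Big|R(i_k)-S_{w_k}-\sum_{j=1}^k\Big(Z^j\big(H(i_j)-b_{j-1,k}\big)-Z^j\big(H(i_j)-b_{jk}\big)\Big)\Big|\le2q\,e_n.\tag{9}$$
Here $e_n$ is the largest absolute displacement on the ancestral lines of $v_{i_1},\dots,v_{i_q}$, among edges whose parent has index at least $i_0$.

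Each such displacement is among the first $H(i_k)$ steps of the ladder walk of some block $[i_0,i_k)$. For i.i.d. blocks and fixed $K$, the largest of the first $Kh_n$ steps is $o(s_n)$ in probability, by (F3). In case (ii) this remains true by uniform integrability of $D_n$. Since $H(i_k)/h_n$ is tight, $e_n/s_n\to0$ in probability.

Put $\ell_{jk}=\min_{[t_j,t_k]}\mathcal H$. By Step 1 and (9), the variables $(R(i_k)-S_{w_k})/s_n$ converge, jointly with the rescaled $H$, to
$$\sum_{j=1}^k\big(\Gamma^j(\mathcal H_{t_j}-\ell_{j-1,k})-\Gamma^j(\mathcal H_{t_j}-\ell_{jk})\big),\qquad1\le k\le q.$$
Given $\mathcal H$, this vector is Gaussian with means $m(\mathcal H_{t_k}-\ell_{0k})$.

For $j\le k\le k'$ we have $\ell_{jk'}=\ell_{jk}\wedge\ell_{kk'}$. So the interval $[\ell_{j-1,k'},\ell_{jk'}]$ is either a point or a subinterval of $[\ell_{j-1,k},\ell_{jk}]$. The conditional covariance of coordinates $k\le k'$ is therefore
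$$\beta^2\sum_{j=1}^k(\ell_{jk'}-\ell_{j-1,k'})=\beta^2(\ell_{kk'}-\ell_{0k'}).$$
In case (i), $\ell_{0k}=0$ and $S_{w_k}=0$, so the proof is complete.

*Step 3: letting $t_0\downarrow0$ in case (ii).*

Since $\ell_{0k}\to0$, it suffices to show that for every $\varepsilon>0$,
$$\lim_{t_0\downarrow0}\limsup_n\mathbb P(|S_{w_k}|>\varepsilon s_n)=0.\tag{10}$$
Take $U$ as in (F4). The event $E=\{nt_1/4\le U\le nt_1/2\}$ is independent of $T_n$, and has probability at least $t_1/5$ for large $n$.

Let $\tilde Z$ be the ladder walk of the second half. On $E$, that half ends with the families $0,\dots,U-1$. So the first $H(U)$ steps of $\tilde Z$ are the displacements on the ancestral line of $v_U$. Let
$$A=\Big\{H(i_0)<\delta h_n<\min_{[nt_1/4,\,i_q]}H,\quad \max H\le Kh_n\Big\}.$$
On $A\cap E$, the vertex $w_k$ is an ancestor of $v_U$, and $S_{w_k}=\tilde Z(H(U))-\tilde Z(H(U)-b_{0k})$ with $b_{0k}<\delta h_n$. By (6) and Lemma 9,
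$$\mathbb P(|S_{w_k}|>\varepsilon s_n)\le\mathbb P(A^c)+\frac{5C}{t_1}\,\mathbb P\Big(\max_{l,l'\le Kh_n,\ |l-l'|\le\delta h_n}|Z(l)-Z(l')|>\varepsilon s_n\Big).$$
Let $n\to\infty$, $t_0\downarrow0$, $\delta\downarrow0$ and $K\to\infty$, in this order. Then (F2) and (F3) give (10). ∎

## 5. Sufficiency in Theorems 1 and 4

For a finite spatial forest $F$, define
$$\omega(F;k)=\max\{|S_w-S_v|:\ v\text{ is an ancestor of }w\text{ or equal to }w,\ |w|-|v|\le k\}.$$
A sequence of $N$ families determines the vertices $v_0,\dots,v_N$ of a forest, and we define $\omega$ for the sequence by using these vertices. Let $F_N$ be a sequence of $N$ i.i.d. families.

**Proposition 11.** *Assume (L), (G), (J) and (M). Then for all $L,\varepsilon>0$,*
$$\lim_{\delta\downarrow0}\limsup_n\mathbb P\big(\omega(F_{\lfloor Ln\rfloor};\delta h_n)>\varepsilon s_n\big)=0.\tag{11}$$

*Proof.* Put $N=\lfloor Ln\rfloor$, $k=\lceil\delta h_n\rceil$ and $r=\varepsilon s_n/6$. Call a vertex of the infinite forest *bad* if it has a descendant within $2k$ generations at spatial distance more than $3r$ from it. Let $p_{n,\delta}$ be the probability that a root is bad. By Lemma 7, (J), (M) and (F3),
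$$\limsup_nB_np_{n,\delta}\le g(\delta):=C_\varepsilon\,\mathbb P\Big(\sup_{[0,2\delta]}|\Gamma|\ge\varepsilon/6\Big).$$
The Gaussian tail bound gives $g(\delta)=o(\delta)$.

Choose a deterministic residue $a$ modulo $k$ such that the expected number of $i\le N$ with $H(i)\equiv a$ is at most $(N+1)/k$. Mark those among $v_0,\dots,v_N$ that are roots or have height congruent to $a$.

The subtree of $v_i$, with positions taken relative to $v_i$, is a copy of the branching random walk. It is independent of the first $i$ families, which determine $H(i)$. The number of roots among $v_0,\dots,v_N$ is $1-\min_{[0,N]}W$. A union bound gives, for every $K$,
$$\limsup_n\mathbb P(\text{some marked vertex is bad})\le\Big(\frac L\delta+K\Big)g(\delta)+\mathbb P\Big(\inf_{[0,L]}X\le-K\Big).$$
This tends to $0$ as $\delta\downarrow0$ and then $K\to\infty$.

Each vertex is marked or has a marked ancestor within $k$ generations. So if no marked vertex is bad, then $\omega(F_N;k)\le6r$. ∎

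For $i\le j$, compare both $v_i$ and $v_j$ with their last common ancestor, or with their roots if they lie in different trees. This gives
$$|R(i)-R(j)|\le2\,\omega\Big(F;\ \max_{[i,j]}H-\min_{[i,j]}H+1\Big).\tag{12}$$
Since the rescaled $H$ is tight, (11) and (12) imply that $R(n\,\cdot)/s_n$ is tight. With Proposition 10, this proves sufficiency in Theorem 4.

*Sufficiency in Theorem 1.* Assume (G) and (J). By (F1) and Lemma 8, Proposition 11 applies.

Let $F'$ and $F''$ be the two halves from (F4). They cut $\{0,\dots,n-1\}$ into at most three intervals, each of which appears consecutively in one half. Indices increase along an ancestral path. So such a path splits into at most three subpaths, each within one interval, and at most two connecting edges. By locality,
$$\omega(T_n;k)\le3\max\{\omega(F';k),\omega(F'';k)\}+2\Delta_{\max},$$
where $\Delta_{\max}$ is the largest absolute displacement in $T_n$.

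By (6) and (J), $\mathbb P(\Delta_{\max}>\varepsilon s_n)\le Cn\mathbb P(\Delta>\varepsilon s_n)\to0$. By (6) and (11) we conclude that
$$\lim_{\delta\downarrow0}\limsup_n\mathbb P\big(\omega(T_n;\delta h_n)>\varepsilon s_n\big)=0\qquad(\varepsilon>0).\tag{13}$$
Now (12) and (F2) give tightness, and Proposition 10 gives (1).

Finally, let $c_0,\dots,c_{2n}$ be the contour sequence of $T_n$, which stays at the root from time $2n-2$ on. Suppose $2i-H_n(i)\le k<2(i+1)-H_n(i+1)$. Then $c_k$ lies on the ancestral line of $v_i$, at most $|H_n(i+1)-H_n(i)|+1$ generations from $v_i$. Moreover $|i-k/2|\le1+\max H_n$.

These two bounds are respectively $o(h_n)$ and $o(n)$ in probability, uniformly in $i$. By (13) and (1), the rescaled contour processes and depth-first processes are uniformly close in probability. ∎

## 6. Necessity in Theorems 1 and 4

Assume the functional convergence in either theorem, and call the continuous limit $(\mathcal H,\mathcal R)$.

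*Step 1: the modulus of continuity on the tree.*

Put $d(s,t)=\mathcal H_s+\mathcal H_t-2\min_{[s,t]}\mathcal H$, and condition on $\mathcal H$. For each pair with $d(s,t)=0$, the Gaussian variable $\mathcal R_s-\mathcal R_t$ has mean and variance zero. Apply this to a countable dense subset of $\{d=0\}$. By continuity, a.s. $\mathcal R_s=\mathcal R_t$ on all of $\{d=0\}$. By compactness, on each bounded time interval,
$$\sup\{|\mathcal R_s-\mathcal R_t|:d(s,t)\le\delta\}\to0\qquad(\delta\downarrow0).$$

If $v_i$ is an ancestor of $v_j$, then $H(i)=\min_{[i,j]}H$, so $H(i)+H(j)-2\min_{[i,j]}H$ is the number of generations between them. Skorokhod's representation theorem now yields (11) for all $L$ in the forest case, and (13) in the conditioned case.

*Step 2: conditions (J) and (M).*

In the conditioned case, the first half $F'$ is a block of the forest made of two identical copies of $T_n$. By locality, $\omega(F';k)\le\omega(T_n;k)$. Also, every displacement in $F'$ is at most $\omega(T_n;1)$ in absolute value. The second inequality in (6) and (13) therefore give (11) for $L=1/2$. They also give
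$$\big(1-\mathbb P(\Delta>\varepsilon s_n)\big)^{\lfloor n/2\rfloor}\to1,$$
which is (J).

In the forest case, $X$ is centred and so reaches every negative level. For large $L$ and $n$, with probability arbitrarily close to $1$, the trees containing $v_0,\dots,v_{n-1}$ are fully explored by time $Ln$. On that event, all displacements in the first $n$ families are bounded by $\omega(F_{\lfloor Ln\rfloor};1)$. So (11) gives (J).

To prove (M) in the forest case, choose $t>0$ with $\mathbb P(\sup_{[0,t]}|\mathcal R|\ge\varepsilon)<1/4$. Then choose $c>0$ with $\mathbb P(\inf_{[0,t]}X\ge-c)<1/4$. For large $n$, with probability at least $1/2$, the first $\lfloor cB_n\rfloor$ trees are explored by time $nt$ and stay within $[-\varepsilon s_n,\varepsilon s_n]$. Thus
$$\big(1-\mathbb P(M>\varepsilon s_n)\big)^{\lfloor cB_n\rfloor}\ge1/2,$$
which gives (M).

*Step 3: condition (G).*

In both cases we now have (L), (J), and (11) for $L=1/2$. The quantity $(1-z)^k-1+kz$ is nonnegative, and is at least $kz/2$ when $kz\ge2$. Hence $\mathbb E[\xi;\xi>2/z]\le2\psi(z)/z$. Taking $z=\lambda/B_n$, we get
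$$h_n\mathbb P(|Y^*|>\varepsilon s_n)\le h_n\mathbb E[\xi;\Delta>\varepsilon s_n]\le\frac2\lambda\,n\mathbb P(\Delta>\varepsilon s_n)+\frac2\lambda\,n\psi(\lambda/B_n).$$
The right side tends to $2\Psi(\lambda)/\lambda$. This tends to $0$ as $\lambda\downarrow0$, because $X$ is centred. So on bounded time intervals the largest jump of $Z(\lfloor h_n\,\cdot\rfloor)/s_n$ tends to $0$ in probability.

Realise $Z$ as the ladder walk of $F_{\lfloor n/2\rfloor}$. For $l\le H(\lfloor n/2\rfloor)$ we have $|Z(l)|\le\omega(F_{\lfloor n/2\rfloor};l)$. By (F1), $H(\lfloor n/2\rfloor)/h_n$ has an a.s. positive limit in law. So (11) gives
$$\lim_{\delta\downarrow0}\limsup_n\mathbb P\Big(\max_{l\le\delta h_n}|Z(l)|>\varepsilon s_n\Big)=0.$$

By the strong Markov property and Aldous's criterion [A], the processes $Z(\lfloor h_n\,\cdot\rfloor)/s_n$ are tight. Every subsequential limit is a continuous Lévy process, that is, a Brownian motion with some drift $m'$ and variance $\beta'^2$.

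Proposition 10 applies along such a subsequence. It shows that, given $\mathcal H_{1/2}$, the variable $\mathcal R_{1/2}$ has law $\mathcal N(m'\mathcal H_{1/2},\beta'^2\mathcal H_{1/2})$. Since $\mathcal H_{1/2}>0$, we have $m'=m$ and $\beta'^2=\beta^2$. Hence (G) holds.

This completes the proofs of Theorems 1 and 4. ∎

## 7. Proof of Corollary 5

Since $\mathbb EY^*=0$, we have $|\mathbb E[Y^*]_r|\le\mathbb E(Y^*)^2/r$. Hence
$$\kappa(r)\le3\,\mathbb E(Y^*)^2/r^2.\tag{14}$$
Put $z_j=2^{-j}$ and $a_j=\sqrt{z_j/\psi(z_j)}$, so that $a_j\ge1$. For $\lambda=B_nz_j$, the integrand in (3) is at least $(\lambda\Psi_n(\lambda))^{-1/2}$ on $[\lambda/2,\lambda]$. Its integral over that interval is thus at least $a_j/(2s_n)$. So (3) implies
$$\lim_{\Lambda\to\infty}\limsup_n\frac1{s_n}\sum_{j\ge1:\ 2^j\le B_n/\Lambda}a_j=0.\tag{15}$$

*Case (a).* Condition (G) follows from Lyapunov's central limit theorem. Since $a_j\ge1$, (15) gives $\log B_n=o(s_n)$, and so $\log n=\log B_n+\log h_n=o(s_n)$. As $\mathbb P(\Delta>r)\le\mathbb P(|Y^*|>r)\le Ce^{-ar}$, condition (J) holds.

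For (M), put $r_j=Ka_j$ with $K\ge1/a$, and $x_j=4(r_1+\dots+r_j)$. We show by induction that $u(x_j)\le z_j$ when $K$ is a large enough constant. The case $j=0$ is trivial.

Assume the bound for all smaller indices. Consecutive $x_i$ differ by at least $4K$, so for $t\ge0$,
$$u(x_{j-1}-t)\le2^{\,1-j+\lceil t/(4K)\rceil}\le4z_je^{at/2}.$$
Apply Lemma 6 with $x=x_{j-1}$, $r=r_j$ and $z=z_j$. We have
$$\mathcal E\le4z_j\,\mathbb E\big[e^{aY^*/2};Y^*>r_j\big]\le Cz_j/r_j^2,$$
where $C$ does not depend on $n$, $j$ or $K$. With (14), this gives $\mathcal E+z_j\kappa(r_j)\le C'\psi(z_j)/K^2$. For large $K$ this is less than $\psi(z_j)$, which completes the induction.

The same argument applies to $-S$, so $\mathbb P(M>x_j)\le2^{1-j}$. Together with (15), this gives (M).

*Case (b).* Let $K$ be a large constant, and suppose $n\psi(z_j)\ge2C_0$. Take
$$r=\max\Big\{Ka_j,\ s_n\Big(\frac{2C_0}{n\psi(z_j)}\Big)^{1/p}\Big\}.$$
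Then $\mathbb P(\Delta>r)\le\psi(z_j)/2$, and $z_j\kappa(r)<\psi(z_j)/2$ by (14). Hence $\rho(z_j)\le r$.

By (F1), for large $\Lambda$ and then large $n$, this applies to every $j$ with $2^j\le B_n/\Lambda$. The sum of the terms $Ka_j$ is controlled by (15). Since $\psi(2z)\ge2\psi(z)$, the other terms are dominated by a geometric series, with sum at most $Cs_n\big(n\psi(\Lambda/B_n)\big)^{-1/p}$.

Now $n\psi(\Lambda/B_n)\to\Psi(\Lambda)$, and $\Psi(\Lambda)\to\infty$ as $\Lambda\to\infty$. So (2) holds, and Theorem 4 applies. ∎

## References

[A] D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978).

[ADGM] L. Addario-Berry, S. Donderwinkel, C. Goldschmidt, R. Mitchell, Discrete snakes with globally centered displacements, arXiv:2505.21823.

[BGT] N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[D] T. Duquesne, A limit theorem for the contour process of conditioned Galton–Watson trees, *Ann. Probab.* 31 (2003).

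[DLG] T. Duquesne, J.-F. Le Gall, *Random Trees, Lévy Processes and Spatial Branching Processes*, Astérisque 281 (2002).

[DR] T. Duquesne, F. Rebei, Scaling limits of critical branching random walks and their snakes, arXiv:2609.26600.

[JM] S. Janson, J.-F. Marckert, Convergence of discrete snakes, *J. Theoret. Probab.* 18 (2005).

[Ka] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002, Chapters 15–16.

[Ko] I. Kortchemski, A simple proof of Duquesne's theorem on contour processes of conditioned Galton–Watson trees, *Séminaire de Probabilités XLV* (2013).

[Le] T. Lehéricy, Maximum displacement of critical centered branching random walks under minimal assumptions, arXiv:2510.12034.

[LGLJ] J.-F. Le Gall, Y. Le Jan, Branching processes in Lévy processes: the exploration process, *Ann. Probab.* 26 (1998).

[LGM] J.-F. Le Gall, G. Miermont, Scaling limits of random planar maps with large faces, *Ann. Probab.* 39 (2011).

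[LS] S. Lalley, Y. Shao, On the maximal displacement of a critical branching random walk, *Probab. Theory Related Fields* 162 (2015).

[Mc] J.-F. Marckert, The lineage process in Galton–Watson trees and globally centered discrete snakes, *Ann. Appl. Probab.* 18 (2008).

[Mz] C. Marzouk, Scaling limits of discrete snakes with stable branching, *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020); arXiv:1802.08137.

[P] J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Mathematics 1875, Springer, 2006.
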